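# An elementary proof of the length-four index conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that every minimal zero-sum sequence of length four over a cyclic group of order prime to 6 has index one. The proof uses binary digits, the formula for $1^2+\dots+N^2$, and counting of equally spaced points in an arc. It needs no Dirichlet characters, $L$-functions, Fourier analysis or machine computation, and it does not use any previously known case of the theorem.

## 1. Introduction

A sequence $S=(a_1)\cdots(a_k)$ over $\mathbb Z/n\mathbb Z$ is *minimal zero-sum* if its sum is zero and no nonempty proper subsequence has sum zero. For $t\in\mathbb R/\mathbb Z$, let $\{t\}\in[0,1)$ be the fractional part, and let $\|t\|=\min(\{t\},1-\{t\})$. A *unit* is an integer prime to $n$. The *index* of $S$ is
$$
\operatorname{ind}(S)=\min_{g\text{ a unit}}\ \sum_{j=1}^k\Big\{\frac{ga_j}{n}\Big\}.
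$$

**Theorem.** *If $\gcd(n,6)=1$, then every minimal zero-sum sequence of length four over $\mathbb Z/n\mathbb Z$ has index one.*

### Previous results

This statement is the index conjecture; see Ponomarenko [11]. It was proved for prime powers in [8], for $n$ with two prime factors in [7, 14], and for $\gcd(n,30)=1$ in [15]. Ge [4] proved it for $n>10^{20}$, and Pendleton [10] lowered that bound to $4.6\times10^{13}$. Shen, Xia and Li [13] settled the *nonunit case*, in which $\gcd(n,a_1,\dots,a_4)=1$ and some $a_j$ is not a unit. Their proof is a case analysis that also relies on the main theorem of Li and Peng [7].

Li, Yuan, Yuan and Zhang [9] recently proved the full conjecture. They quote [13] for the nonunit case. For the unit case they use the functional equation of Dirichlet $L$-functions, the nonvanishing of $L(1,\chi)$, a bound on the number of odd characters with vanishing first moment, and an uncertainty principle.

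The same arithmetic statement occurs in the older literature on Fermat surfaces. Condition (1) below describes the Hodge classes on the Fermat surface of degree $n$. The theorem corresponds to the fact that lines generate its Néron–Severi group over $\mathbb Q$ when $\gcd(n,6)=1$; see Aoki [1], Aoki–Shioda [2], and the account in [12]. That approach, like the related work of Koblitz and Rohrlich [6], also rests on the nonvanishing of $L(1,\chi)$.

### What is new

The contribution of this paper is the proof. To my knowledge, it is the first proof of the full theorem that does not use $L$-functions. It is contained entirely in Section 2 and uses none of the results above.

- Step 1 settles the nonunit case with one averaging identity. This replaces [13] and its dependence on [7].
- Steps 2–4 replace all the character theory. A single congruence produces a prime $p\mid n$ that divides the sum of two terms. Counting points in an arc then shows that this is impossible.

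Some ingredients come from earlier work and are reproved here. Equation (2) is a form of [7, Remark 2.1]. The multipliers $1+kn/p$ and a doubling argument are used in [13]. Step 2 is a version, for sums over units, of the classical Dedekind sum congruence $12n\,s(a,n)\equiv a+a^{-1}\pmod n$. Ge [3], building on [5], used that congruence to prove the theorem for prime $n$, and he proposed studying the sums over units for general $n$.

The main new ideas are the telescoping in Step 1 and the observation, proved in Steps 3 and 4, that a congruence modulo one well-chosen prime is enough.

## 2. Proof of the theorem

Suppose that $(a_1)(a_2)(a_3)(a_4)$ is a counterexample. Regard the $a_j$ as integers, and put $x_j=a_j/n\in\mathbb R/\mathbb Z$. Then $\sum_j x_j=0$, and minimality gives
$$
x_j\ne0,\qquad x_i+x_j\neq0\quad(i\ne j).
$$
For a unit $g$, the sum $\sum_j\{gx_j\}$ is a positive integer other than $1$. The sums for $g$ and $-g$ add up to $4$. Hence
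$$
\sum_{j=1}^4\{gx_j\}=2\qquad\text{for every unit }g. \tag{1}
$$
By the Chinese remainder theorem, every unit modulo a divisor of $n$ lifts to a unit modulo $n$. We may therefore cancel any common factor and assume $\gcd(n,a_1,\dots,a_4)=1$.

Every prime $p\mid n$ is at least $5$. For such a prime and a unit $g$, consider the residues modulo $n$
$$
g_k=g+k\,\frac np\qquad(k\in\mathbb Z/p\mathbb Z).
$$
They are all prime to $n/p$, and they have the following two properties.

**(a)** If $p^2\mid n$, all the $g_k$ are units. Otherwise exactly one of them, denoted $g^*$, is divisible by $p$, and the others are units.

**(b)** If $x=a/n$, then $g_kx=gx+ka/p$. Thus $g_kx=gx$ when $p\mid a$. When $p\nmid a$, the $g_kx$ are $p$ equally spaced points on the circle $\mathbb R/\mathbb Z$.

### Step 1. Every $a_j$ is a unit

Let $\sigma(t)=1$ if $\{t\}<1/2$, and $\sigma(t)=-1$ otherwise. Since $\sigma(t)=1-4\{t\}+2\{2t\}$, equation (1) for $g$ and $2g$ gives
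$$
\sum_{j=1}^4\sigma(gx_j)=0\qquad\text{for every unit }g. \tag{2}
$$
We need two facts about $\sigma$. First, for $y\in\mathbb R/\mathbb Z$ and any $j$,
$$
\sigma(gx_j)+\sigma(gy)=0\ \text{ for all units }g\quad\Longrightarrow\quad x_j+y=0. \tag{3}
$$
Indeed, $gx_j\ne0,\frac12$, so the hypothesis says that $\sigma(gy)=\sigma(-gx_j)$. Taking $g=1,2,4,\dots$ shows that $\{y\}$ and $\{-x_j\}$ have the same binary digits.

Second, for odd $p$,
$$
\sum_{k=0}^{p-1}\sigma(t+k/p)=\sigma(pt). \tag{4}
$$
Both sides have period $1/p$, so we may assume $0\le t<1/p$. The first $(p-1)/2$ terms are then $1$, the last $(p-1)/2$ are $-1$, and the middle term is $\sigma(pt)$.

Now suppose that a prime $p\mid n$ divides some $a_j$. It divides only one or two of them, since if it divided three it would divide all four. For any integer $g$, put
$$
P(g)=\sum_{j:\ p\mid a_j}\sigma(gx_j),\qquad Q(g)=\sum_{j:\ p\nmid a_j}\sigma(gx_j).
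$$
Let $g$ be a unit. By (b) and (4),
$$
\sum_k\big(P(g_k)+Q(g_k)\big)=pP(g)+Q(pg).
$$
By (2), only a nonunit $g_k$ can contribute to the left side. If $p^2\mid n$, there is none, so $p|P(g)|\le3$ and $P(g)=0$. If $p^2\nmid n$, the left side is $P(g)+Q(g^*)$, so
$$
(p-1)P(g)=Q(g^*)-Q(pg). \tag{5}
$$

*Suppose $p$ divides two terms, say $a_1$ and $a_2$.* Then $|Q|\le2$, so in either case $|P(g)|\le1$. As $P(g)$ is even, it vanishes for every unit $g$. By (3), $x_1+x_2=0$, a contradiction.

*Suppose $p$ divides one term, say $a_1$.* Then $P(g)=\pm1$, so $p^2\nmid n$. Since $|Q|\le3$, equation (5) gives $p\in\{5,7\}$. The unit $h=pg+n/p$ satisfies $h^*=pg$ and $P(h)=P(pg)$. Adding (5) for $g$ and for $h$ gives
$$
(p-1)\big(P(g)+P(pg)\big)=Q(g^*)-Q(ph).
$$
The right side has absolute value at most $6<2(p-1)$. So the even integer $P(g)+P(pg)$ vanishes for every unit $g$. By (3), $(p+1)x_1=0$. But $p+1\in\{6,8\}$ is a unit, so $x_1=0$, a contradiction.

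### Step 2. A prime factor of $n$ divides the sum of two terms

Let $U$ be the set of units in $\{1,\dots,n\}$, and let $T=\sum_{g\in U}g^2$. Choose $b_j$ with $a_jb_j\equiv1\pmod{n^2}$.

The map $g\mapsto r_j(g)=n\{gx_j\}$ permutes $U$, and $n^2$ divides $(r_j(g)-ga_j)^2$. Expanding this square, summing over $g\in U$ and multiplying by $b_j$, we get
$$
(a_j+b_j)\,T\equiv2\sum_{g\in U}g\,r_j(g)\pmod{n^2}.
$$
Sum over $j$. By (1), and by pairing $g$ with $n-g$,
$$
T\sum_j(a_j+b_j)\equiv4n\sum_{g\in U}g\equiv0\pmod{n^2}.
$$
On the other hand, inclusion–exclusion gives
$$
6T=\sum_{d\mid n}\mu(d)\,6d^2\sum_{i=1}^{n/d}i^2
=\sum_{d\mid n}\mu(d)\Big(\frac{2n^3}{d}+3n^2+nd\Big)
\equiv n\prod_{\ell\mid n}(1-\ell)\pmod{n^2},
$$
where $\mu$ is the Möbius function and $\ell$ runs over primes. Since $n\mid\sum_ja_j$, it follows that $n$ divides $\big(\sum_jb_j\big)\prod_{\ell\mid n}(\ell-1)$. Also,
$$
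(a_1+a_2)(a_1+a_3)(a_1+a_4)=a_1^2\sum_ja_j+\sum_{i<j<k}a_ia_ja_k\equiv a_1a_2a_3a_4\sum_jb_j\pmod n.
$$
Therefore
$$
n\ \Big|\ (a_1+a_2)(a_1+a_3)(a_1+a_4)\prod_{\ell\mid n}(\ell-1). \tag{6}
$$

Let $p$ be the largest prime factor of $n$, except that we take $p=5$ when $n=7\cdot5^e$ with $e\ge2$. Then $p$ divides none of the factors $\ell-1$. By (6), after relabelling,
$$
p\mid a_1+a_2.
$$
As $x_1+x_2\ne0$, we have $n\ne p$. Our choice of $p$ thus ensures that
$$
p^2\mid n,\qquad\text{or}\qquad p\ge11,\qquad\text{or}\qquad(n,p)=(35,7). \tag{7}
$$

### Step 3. The same prime divides $a_1+a_3$ or $a_1+a_4$

Put $u=x_1+x_2=-x_3-x_4\neq0$. For a unit $g$, let $I_g$ be the arc $[0,\{gu\})$ of the circle. Equation (1) can be written as
$$
\{gx_1\}+\{gx_2\}=\{-gx_3\}+\{-gx_4\}.
$$
In general, $\{y\}+\{z\}<1$ if and only if $\{y\}<\{y+z\}$, provided $z\ne0$. Hence
$$
gx_1\in I_g\iff-gx_3\in I_g\qquad\text{for every unit }g.
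$$
Replacing $g$ by $g_k$ does not change the arc, because $g_ku=gu$ by (b). Define
$$
A=\{k\in\mathbb Z/p\mathbb Z:\ g_kx_1\in I_g\},\qquad B=\{k\in\mathbb Z/p\mathbb Z:\ -g_kx_3\in I_g\}.
$$
By (a), for every unit $g$ the symmetric difference of these sets satisfies
$$
|A\,\triangle\,B|\le1,\qquad\text{and}\qquad A=B\ \text{ if }p^2\mid n. \tag{8}
$$

Let $m\ge5$ be the order of $u$. Since $(m-1)/2$ is prime to $m$, we can choose the unit $g$ so that
$$
\{gu\}=\frac{m-1}{2m}\in\Big[\frac25,\frac12\Big).
$$
By (b), each of $A$ and $B$ has at least $\lfloor2p/5\rfloor\ge2$ elements.

If $p^2\nmid n$, each has at least $3$ elements. This is clear for $p\ge11$, so by (7) only $(n,p)=(35,7)$ needs checking. There $m=5$ and $ga_1+ga_2\equiv14\pmod{35}$. Both summands are prime to $5$, so $ga_1\equiv1,2$ or $3\pmod5$. Each of these classes has three members in $[0,14)$, so $|A|=3$. The same argument with $-ga_3$ and $-ga_4$ gives $|B|=3$.

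By (8), one of $A,B$ contains the other. Assume $A\subseteq B$; the other case is the same with $x_1$ and $-x_3$ exchanged. Put $L=|A|$. We have shown that
$$
|B|=L\ge2\qquad\text{or}\qquad|B|-1=L\ge3. \tag{9}
$$

List $A$ as $k_1,\dots,k_L$ in increasing order of $\{g_kx_1\}$. Consecutive values differ by $1/p$, so $(k_{i+1}-k_i)a_1\equiv1\pmod p$. Let $d$ be the integer with
$$
d\equiv-a_3b_1\pmod p,\qquad 0<|d|<p/2.
$$
The numbers $z_i=\{-g_{k_i}x_3\}$ then satisfy $z_{i+1}-z_i\equiv d/p\pmod1$. They all lie in $I_g\subset[0,\frac12)$, so $z_{i+1}-z_i=d/p$ exactly.

The $z_i$ are among the $|B|$ points $-g_kx_3$ in $I_g$, and these points are spaced $1/p$ apart. Hence
$$
(L-1)|d|=p\,|z_L-z_1|\le|B|-1.
$$
By (9), this forces $|d|<2$. Thus $a_3\equiv\pm a_1\pmod p$. Since $a_4\equiv-a_3\pmod p$, the prime $p$ divides $a_1+a_3$ or $a_1+a_4$.

### Step 4. The contradiction

Exchange $a_3$ and $a_4$ if necessary, so that $p\mid a_1+a_3$. Statement (8) remains valid, since it used only $p\mid a_1+a_2$. Put $v=x_1+x_3\ne0$.

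Step 3 gave a unit $g$ with $\|gu\|\ge1/5$. Among all such units, choose one with $\|gv\|$ as large as possible. We claim that $\|gv\|\ge1/5$.

If $\|gu\|\le2/5$, then $\|2gu\|\ge1/5$. If $\|gu\|\ge2/5$, then $\|3gu\|\ge1/5$. So one of the units $2g,3g$ is also a candidate. If $\|gv\|$ were less than $1/5$, both $\|2gv\|$ and $\|3gv\|$ would exceed it, because $gv\ne0$. This would contradict maximality, so the claim holds.

Replacing $g$ by $-g$ if necessary, we may assume that $I=I_g$ has length $\|gu\|\le1/2$. By (b), $g_kv=gv$, so $-g_kx_3=g_kx_1-gv$. For this $g$ we therefore have
$$
A=\{k:\ g_kx_1\in I\},\qquad B=\{k:\ g_kx_1\in I+gv\}.
$$
The sets $I\setminus(I+gv)$ and $(I+gv)\setminus I$ are disjoint half-open arcs, each of length
$$
\min(\|gu\|,\|gv\|)\ge\frac15\ge\frac1p.
$$
Each of them contains one of the $p$ equally spaced points $g_kx_1$. Hence $|A\,\triangle\,B|\ge2$, contradicting (8). This proves the theorem. $\blacksquare$
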